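\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,tikz}
\usepackage[colorlinks,linktoc=page]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\TL}{\mathcal{TL}_{0}(\Bbbk)}
\newcommand{\CTL}{\mathbf{CrysTL}}
\newcommand{\Crys}{\mathfrak{sl}_{2}\text{-}\mathbf{Crys}}
\newcommand{\obj}[1]{\underline{\mathbf{#1}}}
\newcommand{\thru}{\mathtt{th}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tcup}{\operatorname{cup}}
\newcommand{\tcap}{\operatorname{cap}}
\newcommand{\lz}{\mathtt{0}}
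\newcommand{\lo}{\mathtt{1}}
\newcommand{\jw}{\mathsf{j}}
\newcommand{\shk}{\sigma^{\mathrm{HK}}}

\begin{document}

\title[A Short Proof of the Temperley--Lieb Presentation of Crystals]{A Short Proof of the Temperley--Lieb Presentation of \texorpdfstring{$\mathfrak{sl}_{2}$}{sl2}-Crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alqady and Stroi\'nski proved that the Temperley--Lieb category at $q=0$ becomes, after Cauchy completion, equivalent to the category of $\mathfrak{sl}_{2}$-crystals, and that an explicit sum of diagrams corresponds to the commutor of Henriques and Kamnitzer. We give a short, self-contained proof of both statements. It rests on the fact that two occurrences of $\lz\lo$ in a binary word cannot overlap. From this we deduce that the comparison functor carries a spanning set to a basis, and we read off the commutor. The basis theorem, semisimplicity and the properties of the Jones--Wenzl projectors are not used; they follow at the end.
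\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Morphisms between tensor powers of the two-dimensional representation of $U_q(\mathfrak{sl}_2)$ can be drawn as Temperley--Lieb diagrams. After the cap is rescaled, the relations among these diagrams make sense at $q=0$, where they say that a circle is $1$ and a zig-zag is $0$. We write $\TL$ for the resulting category and $\CTL$ for its completion under direct sums and summands. On the side of representations, the limit $q=0$ leads to Kashiwara's crystals (\cite{K}). These form a monoidal category $\Crys$, on which Henriques and Kamnitzer constructed a coboundary structure (\cite{HKam}).

The main result of Alqady and Stroi\'nski (\cite[Theorems~4.7, 4.10 and~4.17]{AS}) is that the two limits agree. Over any field $\Bbbk$, there is a monoidal equivalence
\[
F\colon \CTL\xrightarrow{\ \sim\ }\Crys,
\]
a closed formula in terms of diagrams defines a commutor on $\TL$, and $F$ takes this commutor to that of \cite{HKam}. In this note we reprove all three assertions, as Theorems~\ref{thm:monoidal} and~\ref{thm:coboundary}.

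The category $\TL$ was considered earlier by Virk (\cite{V}). Etingof and Penneys (\cite[Section~3.1]{EP}) note that it realizes the category of crystals, and describe its endomorphism algebras using the Jones--Wenzl recursion. The proof in \cite{AS} first establishes a basis theorem and develops the Jones--Wenzl projectors. It obtains faithfulness from the absence of tensor ideals, and fullness from a count of dimensions by Catalan numbers. The coboundary axioms are then checked on diagrams, and the commutors are compared along a branching graph. More recently, Alqady, He and Tubbenhauer (\cite{AHT}) have presented the monoidal category of crystals of any simple Lie algebra. Their generators are crossings and ``atoms'' taken from the branching graph, and two families of relations bring every diagram into a sandwich form. This gives a basis, and then matrix units after Jones--Wenzl projectors are inserted. In rank one they recover $\TL$.

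Our argument lets a cap act on binary words by deleting $\lz\lo$, and has three steps.
\begin{enumerate}
\item Every word is freed of $\lz\lo$ by exactly one cap diagram (Lemma~\ref{lem:reduction}). Hence cap diagrams $x$ label the components $C_x$ of the tensor powers of the two-element crystal.
\item The morphisms $\overline{y}\,\jw_k\,x$, where $\jw_k$ is the Jones--Wenzl element, span the Hom-spaces (Lemma~\ref{lem:span}) and are sent to a basis (Proposition~\ref{prop:units}). This gives fullness and faithfulness together.
\item The components of $C_x\otimes C_y$ have distinct highest weights (Lemma~\ref{lem:hook}). This leaves only one possibility for the commutor.
\end{enumerate}
The only computations carried out inside $\TL$ are sliding a cap past a cap or a cup, and separating the identity term of $\jw_k$ from the others. We do not need to know beforehand that any diagrams are linearly independent, or even that $\jw_k$ is idempotent.

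Several ingredients are borrowed. The functor $F$ and the formulas for $\jw_k$ and for the commutor come from \cite{AS}. The use of $\overline{y}\,\jw_k\,x$ as matrix units is common to \cite{AS} and \cite{AHT}, which are the works closest to ours. In particular, Proposition~\ref{prop:units} is a form of \cite[Lemma~4.16]{AS}, which is deduced there from the equivalence, and \cite[Remark~4.8]{AS} suggests using it for fullness. Cancelling $\lz\lo$ is the classical signature rule (see \cite{KN}), and the proof of Lemma~\ref{lem:reduction} is Newman's diamond argument (\cite{N}). What we add is the direct route through these ideas. No result of \cite{AS}, \cite{AHT}, \cite{EP} or \cite{V} is assumed.

Section~\ref{sec:prelim} recalls the two categories. Section~\ref{sec:words} describes the action of diagrams on words, and Section~\ref{sec:equiv} proves the theorems and records some consequences.

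\section{Preliminaries}\label{sec:prelim}

Throughout, $\Bbbk$ is an arbitrary field. We write composition as juxtaposition, so that the rightmost factor acts first.

\subsection{\texorpdfstring{$\mathfrak{sl}_2$}{sl2}-Crystals}

For $k\geq0$, let $B_k=\{b_0,\dots,b_k\}$, with $eb_i=b_{i-1}$ and $fb_i=b_{i+1}$, these being $0$ when the index is out of range. Put $\varepsilon(b_i)=i$, $\phi(b_i)=k-i$ and $\mathrm{wt}=\phi-\varepsilon$. A \emph{crystal} is a finite disjoint union of copies of the $B_k$, called its \emph{components}. The tensor product $X\otimes Y$ is the set $X\times Y$, with weights added and
\begin{equation}\label{eq:tensor}
e(u\otimes v)=\begin{cases} eu\otimes v&\text{if }\phi(u)\geq\varepsilon(v),\\ u\otimes ev&\text{otherwise,}\end{cases}
\qquad
f(u\otimes v)=\begin{cases} fu\otimes v&\text{if }\phi(u)>\varepsilon(v),\\ u\otimes fv&\text{otherwise.}\end{cases}
\end{equation}
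A \emph{crystal morphism} is a map $X\sqcup\{0\}\to Y\sqcup\{0\}$ that fixes $0$, commutes with $e$ and $f$, and preserves the weight of every element that it does not kill. With these definitions crystals form a monoidal category with unit $B_0$; see \cite[Section~2]{HKam}.

The category $\Crys$ has the same objects, and $\Hom(X,Y)$ is the span of the crystal morphisms among the linear maps $\Bbbk X\to\Bbbk Y$. Given isomorphic components $C\subseteq X$ and $C'\subseteq Y$, let $E_{C',C}$ be the unique isomorphism $C\to C'$, extended by zero. A crystal morphism either kills a component or maps it isomorphically onto a component. Therefore
\begin{equation}\label{eq:basis}
\text{the maps }E_{C',C}\text{ form a basis of }\Hom(X,Y).
\end{equation}
As a linear category, $\Crys$ is thus equivalent to that of finite-dimensional $\mathbb{N}$-graded vector spaces. In particular it is \emph{Cauchy complete}: it has finite direct sums, and its idempotents split.

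\subsection{The Commutor for Crystals}

We suppress associators and unitors. A \emph{coboundary structure} (\cite{D}) on a monoidal category is a natural isomorphism $\sigma_{X,Y}\colon X\otimes Y\to Y\otimes X$, the \emph{commutor}, such that $\sigma_{\mathbf{1},X}=\id$ and
\begin{equation}\label{eq:axioms}
\sigma_{Y,X}\,\sigma_{X,Y}=\id,\qquad
\sigma_{X,Z\otimes Y}\,(\id\otimes\sigma_{Y,Z})=\sigma_{Y\otimes X,Z}\,(\sigma_{X,Y}\otimes\id).
\end{equation}
A \emph{coboundary functor} is a monoidal functor that intertwines the commutors.

Let $\xi$ be the involution of a crystal that reverses each component, $b_i\mapsto b_{k-i}$. We include the proof of the following result for completeness.

\begin{proposition}[{\cite[Theorem~6]{HKam}}]\label{prop:HK}
The maps $\shk_{X,Y}(u\otimes v)=\xi(\xi v\otimes\xi u)$ are isomorphisms of crystals and form a coboundary structure on $\Crys$.
\end{proposition}

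\begin{proof}
The map $\xi$ negates weights and exchanges $e$ with $f$ and $\varepsilon$ with $\phi$. By \eqref{eq:tensor}, so does the bijection $\rho(u\otimes v)=\xi v\otimes\xi u$. Hence $\shk=\xi\rho$ is an isomorphism of crystals. Since $\xi$ commutes with all crystal morphisms, $\shk$ is natural, and also $\shk=\xi\shk\xi=\rho\xi$. The first identity in \eqref{eq:axioms} now reads $\rho\xi\xi\rho=\id$. Both sides of the second send $u\otimes v\otimes w$ to $\xi(\xi w\otimes\xi v\otimes\xi u)$. The unit axiom is $\xi^2=\id$.
\end{proof}

\subsection{The Temperley--Lieb Category at \texorpdfstring{$q=0$}{q=0}}

\begin{definition}
The strict $\Bbbk$-linear monoidal category $\TL$ has objects $\obj{n}=\obj{1}^{\otimes n}$ for $n\geq0$. It is generated by $\tcup\colon\obj0\to\obj2$ and $\tcap\colon\obj2\to\obj0$, subject to
\[
\tcap\circ\tcup=\id_{\obj0},\qquad
(\tcap\otimes\id_{\obj1})(\id_{\obj1}\otimes\tcup)=0=(\id_{\obj1}\otimes\tcap)(\tcup\otimes\id_{\obj1}).
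\]
Its Cauchy completion, obtained by adjoining finite direct sums and summands, is $\CTL$.
\end{definition}

Turning diagrams upside down preserves the relations, and so gives a contravariant involution $x\mapsto\overline{x}$. The \emph{basic cap} $c_i\colon\obj{n}\to\obj{n-2}$ joins strands $i$ and $i+1$, and $\overline{c_i}$ is a \emph{basic cup}. Every morphism is a linear combination of composites of these. The relations and the interchange law give
\begin{equation}\label{eq:slide}
c_ic_j=c_{j-2}c_i\quad\text{if }j\geq i+2,
\qquad\qquad
c_i\overline{c_j}=\begin{cases}
\id&\text{if }i=j,\\
0&\text{if }|i-j|=1,\\
\overline{c_{j-2}}\,c_i&\text{if }j\geq i+2,\\
\overline{c_j}\,c_{i-2}&\text{if }i\geq j+2.
\end{cases}
\end{equation}

A \emph{cap diagram} is a morphism $x\colon\obj n\to\obj k$ that is a composite, possibly empty, of basic caps. We call $\thru(x)=k$ its number of \emph{through-strands}, and write $\D_n$ for the set of cap diagrams with domain $\obj n$.

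\begin{definition}[{\cite[Definition~3.15]{AS}}]
The \emph{Jones--Wenzl element} of $\operatorname{End}(\obj k)$ is
\[
\jw_k=\sum_I(-1)^{|I|}\,\overline{c_I}\,c_I .
\]
Here $I$ runs over the subsets of $\{1,\dots,k-1\}$ without two consecutive elements, and $c_I\in\D_k$ joins strands $i$ and $i+1$ for each $i\in I$.
\end{definition}

We use the following formal properties of Cauchy completion (see \cite{BD}). A linear monoidal functor into a Cauchy complete category extends to a monoidal functor on the completion. The extension is an equivalence if the original functor is fully faithful and every object of the target is a summand of a finite direct sum of objects in its image. Natural transformations extend uniquely, so identities between them may be checked before completing.

\section{Diagrams Acting on Words}\label{sec:words}

\subsection{The Functor}

Put $B=B_1$, and write $\lz,\lo$ for its elements $b_0,b_1$. The elements of $B^{\otimes n}$ are then the words of length $n$ in these two letters, and the tensor product is concatenation. Call a word \emph{reduced} if it has no two adjacent letters $\lz\lo$. The reduced words of length $k$ form the set
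\[
R_k=\{\lz^k,\ \lo\lz^{k-1},\ \dots,\ \lo^k\}.
\]

\begin{lemma}\label{lem:top}
The set $R_k$ is a component of $B^{\otimes k}$, isomorphic to $B_k$.
\end{lemma}

\begin{proof}
We show by induction that $e$ kills $\lz^k$ and that $f$ runs through $R_k$ in the order displayed, killing $\lo^k$. The case $k=0$ is clear. Apply \eqref{eq:tensor} to $B\otimes B^{\otimes(k-1)}$. Since $\varepsilon(\lz^{k-1})=0$, both $e$ and $f$ act on the first letter of $\lz^k$. Since $\phi(\lo)=0$, we have $f(\lo w)=\lo f(w)$ for every word $w$. The claim follows.
\end{proof}

In particular, the remaining word $\lz\lo$ of $B\otimes B$ is a component by itself, isomorphic to $B_0$. Let $F(\tcup)$ be its inclusion and $F(\tcap)$ the projection onto it. The circle relation holds. So do the zig-zag relations, because a word of length three cannot both begin and end with $\lz\lo$. We obtain a linear monoidal functor
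\[
F\colon\TL\to\Crys,\qquad F(\obj n)=B^{\otimes n}.
\]

For a morphism $x$ and a word $w$, we abbreviate $F(x)(w)$ to $xw$. Thus $\overline{c_i}$ inserts $\lz\lo$ in positions $i,i+1$. The cap $c_i$ deletes $\lz\lo$ from these positions if it occurs there, and kills the word otherwise. Consequently, for a cap diagram $x$ and words $w,r$,
\begin{equation}\label{eq:inverse}
xw=r\iff w=\overline{x}\,r .
\end{equation}

\subsection{Cap Diagrams and Components}

We say that a cap diagram $x$ \emph{reduces} $w$ if $xw$ is a reduced word, and in particular is non-zero.

\begin{lemma}\label{lem:reduction}
Every word of length $n$ is reduced by exactly one element of $\D_n$.
\end{lemma}

\begin{proof}
For existence, delete occurrences of $\lz\lo$ until none is left.

We prove uniqueness by induction on $n$. A reduced word is killed by every basic cap, so only the identity reduces it. Suppose that $w$ is not reduced, and that both $xc_i$ and $yc_j$ reduce it, with $i\leq j$. If $i=j$, then $x=y$ by induction. Otherwise $j\geq i+2$, since two occurrences of $\lz\lo$ cannot overlap. Let $z$ reduce the word $c_{j-2}c_iw=c_ic_jw$. The inductive hypothesis, applied to $c_iw$ and to $c_jw$, gives $x=zc_{j-2}$ and $y=zc_i$. Hence $xc_i=yc_j$ by \eqref{eq:slide}.
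\end{proof}

For $x\in\D_n$, let $C_x$ be the set of words reduced by $x$.

\begin{corollary}\label{cor:components}
The map $x\mapsto C_x$ is a bijection from $\D_n$ to the set of components of $B^{\otimes n}$, and $C_x\cong B_{\thru(x)}$.
\end{corollary}

\begin{proof}
Let $k=\thru(x)$. By \eqref{eq:inverse}, we have $C_x=\overline{x}R_k$. The crystal morphism $F(\overline{x})$ kills no word, so $C_x$ is a component isomorphic to $R_k\cong B_k$. By Lemma~\ref{lem:reduction}, every word lies in $C_x$ for exactly one $x$.
\end{proof}

\begin{example}
The word $\mathtt{100110}$ is reduced to $\mathtt{10}$ by $x=c_2c_3$:
\[
\begin{tikzpicture}[scale=0.5,thick,baseline=8pt]
\foreach \p/\s in {1/1,2/0,3/0,4/1,5/1,6/0}{\node[below] at (\p,0) {$\mathtt{\s}$};}
\draw (1,0)--(1,1.5) node[above] {$\mathtt{1}$};
\draw (6,0)--(6,1.5) node[above] {$\mathtt{0}$};
\draw (3,0) to[out=90,in=90,looseness=1.6] (4,0);
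\draw (2,0) to[out=90,in=90,looseness=1.3] (5,0);
\end{tikzpicture}
\qquad\qquad
C_x=\{\mathtt{000110},\ \mathtt{100110},\ \mathtt{100111}\}\cong B_2 .
\]
\end{example}

\subsection{Matrix Units}

Fix $m,n\geq0$. In this subsection, $(x,y)$ runs over the pairs in $\D_m\times\D_n$ with $\thru(x)=\thru(y)$, and $k$ denotes this common value.

\begin{proposition}\label{prop:units}
We have $F(\overline{y}\,\jw_k\,x)=E_{C_y,C_x}$.
\end{proposition}

\begin{proof}
Let $r$ be a word of length $k$, and let $S$ be the set of positions at which an occurrence of $\lz\lo$ begins in $r$. The morphism $\overline{c_I}\,c_I$ fixes $r$ if $I\subseteq S$, and kills it otherwise. Since $S$ has no two consecutive elements,
\[
\jw_k\,r=\sum_{I\subseteq S}(-1)^{|I|}\,r=\begin{cases}r&\text{if $r$ is reduced,}\\0&\text{otherwise.}\end{cases}
\]
So $\overline{y}\,\jw_k\,x$ kills the words outside $C_x$, and acts on $C_x$ as the composite of the isomorphisms $C_x\to R_k\to C_y$ given by $x$ and $\overline{y}$.
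\end{proof}

\begin{lemma}\label{lem:span}
The morphisms $\overline{y}\,x$ span $\Hom(\obj m,\obj n)$, and so do the morphisms $\overline{y}\,\jw_k\,x$.
\end{lemma}

\begin{proof}
In a composite of basic caps and cups, rewrite any factor $c_i\overline{c_j}$ by \eqref{eq:slide}. This either gives $0$ or lowers the number of pairs consisting of a cup and a later cap. We therefore end at $0$ or at some $\overline{y}\,x$. Next,
\[
\overline{y}\,x=\overline{y}\,\jw_k\,x-\sum_{I\neq\varnothing}(-1)^{|I|}\,\overline{(c_Iy)}\,(c_Ix),
\]
where $c_Ix$ and $c_Iy$ are cap diagrams with fewer than $k$ through-strands. The second assertion follows by induction on $k$.
\end{proof}

\section{Equivalence of the Two Categories}\label{sec:equiv}

\subsection{The Monoidal Equivalence}

\begin{theorem}\label{thm:monoidal}
The functor $F$ is fully faithful, and extends to an equivalence of monoidal categories $\CTL\to\Crys$.
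\end{theorem}

\begin{proof}
The family $(\overline{y}\,\jw_k\,x)$ spans $\Hom(\obj m,\obj n)$ by Lemma~\ref{lem:span}. By Proposition~\ref{prop:units} and Corollary~\ref{cor:components}, $F$ sends it term by term to the basis \eqref{eq:basis} of $\Hom(B^{\otimes m},B^{\otimes n})$. A linear map sending a spanning family to a basis is bijective, so $F$ is fully faithful. Every crystal is a direct sum of copies of the $B_k$, and $B_k$ is a summand of $F(\obj k)$ by Lemma~\ref{lem:top}. Hence the extension is an equivalence.
\end{proof}

\subsection{The Coboundary Equivalence}

Let $x\in\D_m$ and $y\in\D_n$, with $\thru(x)=a$ and $\thru(y)=b$. For $0\leq l\leq\min(a,b)$, we join the last $l$ through-strands of $x$ to the first $l$ of $y$, and obtain
\[
x\odot_ly=(\id_{\obj{a-l}}\otimes\tcap^{(l)}\otimes\id_{\obj{b-l}})(x\otimes y)\in\D_{m+n}.
\]
Here $\tcap^{(l)}=c_1c_2\cdots c_l\colon\obj{2l}\to\obj0$ consists of $l$ nested caps; it deletes the word $\lz^l\lo^l$. Note that $\thru(x\odot_ly)=a+b-2l$.

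\begin{lemma}\label{lem:hook}
The components of $C_x\otimes C_y$ are the $C_{x\odot_ly}\cong B_{a+b-2l}$, for $0\leq l\leq\min(a,b)$. Every element of $\D_{m+n}$ equals $x\odot_ly$ for a unique triple $(x,l,y)$.
\end{lemma}

\begin{proof}
Let $u\in C_x$ and $v\in C_y$. Write $xu=\lo^{a-s}\lz^{s}$ and $yv=\lo^{t}\lz^{b-t}$, and put $l=\min(s,t)$. Then
\[
(x\odot_ly)(uv)=\lo^{a-s}\,\lz^{s-l}\,\lo^{t-l}\,\lz^{b-t}.
\]
This word is reduced, since $s=l$ or $t=l$. So $uv\in C_{x\odot_ly}$, and every $l$ in the stated range occurs, by taking $s=t=l$. As $C_x\otimes C_y$ is closed under $e$ and $f$, the first assertion follows. The second follows from it and Corollary~\ref{cor:components}, because the sets $C_x\otimes C_y$ partition $B^{\otimes(m+n)}$.
\end{proof}

\begin{definition}[{\cite[Section~4.2]{AS}}]
Define $\kappa_{m,n}\colon\D_{m+n}\to\D_{m+n}$ by $\kappa_{m,n}(x\odot_ly)=y\odot_lx$, and put
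\[
\sigma_{\obj m,\obj n}=\sum_{z\in\D_{m+n}}\overline{\kappa_{m,n}(z)}\;\jw_{\thru(z)}\;z\ \colon\ \obj m\otimes\obj n\to\obj n\otimes\obj m .
\]
\end{definition}

In the notation of \cite{AS}, the triple attached to $z=x\odot_ly$ is $x=z_{\leq m}$, $l=\mathtt{hk}_m(z)$ and $y=z_{>m}$.

\begin{theorem}\label{thm:coboundary}
The morphisms $\sigma_{\obj m,\obj n}$ form a coboundary structure on $\TL$, which extends uniquely to $\CTL$. The equivalence $F\colon\CTL\to\Crys$ is a coboundary functor for this structure and $\shk$.
\end{theorem}

\begin{proof}
By naturality, the crystal isomorphism $\shk_{B^{\otimes m},B^{\otimes n}}$ maps $C_x\otimes C_y$ onto $C_y\otimes C_x$. By Lemma~\ref{lem:hook}, each of these has exactly one component isomorphic to $B_{a+b-2l}$. So $C_{x\odot_ly}$ must be mapped onto $C_{y\odot_lx}$. Proposition~\ref{prop:units} now gives
\[
\shk_{B^{\otimes m},B^{\otimes n}}=\sum_{z\in\D_{m+n}}E_{C_{\kappa_{m,n}(z)},\,C_z}=F(\sigma_{\obj m,\obj n}).
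\]
Naturality of $\sigma$, the unit axiom and \eqref{eq:axioms} are equalities of morphisms in $\TL$. Their images under $F$ hold by Proposition~\ref{prop:HK}, and $F$ is faithful, so they hold. Finally, $\sigma$ extends uniquely to the Cauchy completion, where the axioms and the identity $F(\sigma)=\shk$ persist.
\end{proof}

\subsection{Consequences}

Nothing in this subsection is needed above. We first recover the structural results on which the proof in \cite{AS} is built.

\begin{corollary}
The category $\CTL$ is semisimple. Both families in Lemma~\ref{lem:span} are bases. Each $\jw_k$ is an idempotent, and $c_i\,\jw_k=0=\jw_k\,\overline{c_i}$ for all $i$.
\end{corollary}

\begin{proof}
The category $\Crys$ is semisimple. The second family is a basis by the proof of Theorem~\ref{thm:monoidal}, and the first spans and has the same finite index set. The identities hold after applying $F$, since $F(\jw_k)$ is the projection onto the reduced words.
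\end{proof}

The cactus group acts through the \emph{interval reversals}, defined by $s_1=\id_{\obj1}$ and $s_n=\sigma_{\obj1,\obj{n-1}}\,(\id_{\obj1}\otimes s_{n-1})$ and tensored with identities on either side. Let $\vartheta(x)$ be the left--right mirror image of a cap diagram $x$. The next formula is \cite[Corollary~4.12]{AS}, where a proof is sketched; compare the action on arc diagrams described in \cite{Bo}.

\begin{corollary}
We have $s_n=\sum_{x\in\D_n}\overline{\vartheta(x)}\;\jw_{\thru(x)}\;x$.
\end{corollary}

\begin{proof}
Let $w^\dagger$ be the word $w$ read backwards, with $\lz$ and $\lo$ exchanged. The formula for $\shk$ and induction on $n$ give $s_nw=\xi(w^\dagger)$. The operation $\dagger$ fixes the word $\lz\lo$, so $x$ reduces $w$ exactly when $\vartheta(x)$ reduces $w^\dagger$. Since $\xi$ preserves components, the crystal isomorphism $F(s_n)$ maps $C_x$ onto $C_{\vartheta(x)}$. The claim follows from Proposition~\ref{prop:units} and the faithfulness of $F$.
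\end{proof}

\begin{thebibliography}{HKam}

\bibitem[AHT]{AHT} M.~Alqady, D.~He and D.~Tubbenhauer, \emph{Presentations for categories of crystals}, arXiv:2606.02249.

\bibitem[AS]{AS} M.~Alqady and M.~Stroi\'nski, \emph{A coboundary Temperley--Lieb category for $\mathfrak{sl}_2$-crystals}, arXiv:2502.05732.

\bibitem[BD]{BD} F.~Borceux and D.~Dejean, \emph{Cauchy completion in category theory}, Cahiers Topologie G\'eom. Diff\'erentielle Cat\'eg. \textbf{27} (1986), 133--146.

\bibitem[Bo]{Bo} M.~Borodin, \emph{The orbits of the action of the cactus group on arc diagrams}, arXiv:2312.01176.

\bibitem[D]{D} V.~G.~Drinfeld, \emph{Quasi-Hopf algebras}, Leningrad Math. J. \textbf{1} (1990), 1419--1457.

\bibitem[EP]{EP} P.~Etingof and D.~Penneys, \emph{Rigidity of non-negligible objects of moderate growth in braided categories}, arXiv:2412.17681.

\bibitem[HKam]{HKam} A.~Henriques and J.~Kamnitzer, \emph{Crystals and coboundary categories}, Duke Math. J. \textbf{132} (2006), 191--216.

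\bibitem[K]{K} M.~Kashiwara, \emph{Crystalizing the $q$-analogue of universal enveloping algebras}, Comm. Math. Phys. \textbf{133} (1990), 249--260.

\bibitem[KN]{KN} M.~Kashiwara and T.~Nakashima, \emph{Crystal graphs for representations of the $q$-analogue of classical Lie algebras}, J. Algebra \textbf{165} (1994), 295--345.

\bibitem[N]{N} M.~H.~A.~Newman, \emph{On theories with a combinatorial definition of ``equivalence''}, Ann. of Math. (2) \textbf{43} (1942), 223--243.

\bibitem[V]{V} R.~Virk, \emph{Graded tensoring and crystals}, arXiv:1308.2402.

\end{thebibliography}

\end{document}
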